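\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\def\QQ{{\mathbb Q}}
\def\Qb{\overline{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\C{{\cal C}}
\def\OO{{\cal O}}
\def\pp{{\mathfrak p}}
\def\symb{\mathop{\rm symb}\nolimits}
\def\Sol{\mathop{\rm Sol}\nolimits}
\def\Aut{\mathop{\rm Aut}\nolimits}
\def\proof{\noindent{\bf Proof}.\ }
\def\bull{\vrule height .9ex width .8ex depth -.1ex \medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Factoring partial differential operators in the plane:\\ an analogue of Beke's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We design an algorithm which decides whether a linear partial differential operator with coefficients in $\Qb(x,y)$ is reducible, and factors it if it is. The order and the symbol are arbitrary. The only operators left out are the ordinary ones, i.~e.\ polynomials in a single vector field. The algorithm rests on a structure theorem: arbitrary functions enter the factorizations of an operator in two variables only through refactoring an ordinary operator, and all other factorizations depend rationally on constants.
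\end{abstract}

{\bf keywords:} factoring linear partial differential operators, non-holonomic $D$-modules, fractional-derivatives series, strongly normal extensions

\section*{Introduction}

It has been known since Beke \cite{Beke} that a linear ordinary differential operator over $\Qb(x)$ can be factored algorithmically (see \cite[Ch.~4]{PS}). Its right factors correspond to subspaces of a finite-dimensional space of solutions. Hence they depend on finitely many constants, and this leads to a bound on the degrees of their coefficients.

In this paper we treat the same problem for operators $T\in K[d_x,d_y]$, where $K=\Qb(x,y)$. Call $T$ {\it ordinary} if $T\in K[E]$ for a single vector field $E=ad_x+bd_y$. In suitable local coordinates such an operator involves only one derivative. Our main result (Theorem~\ref{main}) is that {\it there is an algorithm which decides whether a non-ordinary operator is reducible in $K[d_x,d_y]$, and which writes any operator as a product of irreducible operators and ordinary ones.} It follows that $T$ can be factored completely whenever its multiple characteristic fields have rational first integrals, for instance whenever its symbol has constant coefficients. We do not settle the remaining case, an ordinary operator along a vector field without a rational first integral.

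The coefficients of a factor satisfy a non-linear system of partial differential equations, whose solutions can depend on arbitrary functions. For example,
\begin{equation}\label{ex1}
d_x^2d_y=\Bigl(d_x+\frac1{x+z(y)}\Bigr)\cdot\Bigl(d_x-\frac1{x+z(y)}\Bigr)d_y
\end{equation}
for any $z(y)$. There are also families of another kind: by \cite{Sh1}, the operator $d_x^2d_y^2$ has the right factors
\begin{equation}\label{ex2}
d_xd_y-\frac{1}{y+\alpha x+\beta}\,(d_x+\alpha d_y)
\end{equation}
with constant $\alpha,\beta$. We prove that these two examples show everything that can happen (Theorem~\ref{structure}). Let $F$ be a differentially closed field containing the coefficients of $T$. {\it A factorization $T=QL$ with monic $L$, over any extension of $F$, either is defined over the field generated by $F$ and constants, or arises as in (\ref{ex1}) by splitting an ordinary middle factor of $T$ defined over that field.}

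A factoring algorithm was previously known for separable symbols \cite{GS}. There the symbols of the factors are coprime and determine the factors. See also \cite{BK} for first-order factors attached to a simple root of the symbol, and \cite{LST} for holonomic systems. Grigoriev \cite{G} finds first-order factors, and so factors operators of order at most $3$, when the coefficients of the factors may lie in a universal field. Over such a field reducibility is decidable in any order by elimination \cite{Sei}, but this does not tell whether a factor with rational coefficients exists. For the status of the general problem see \cite{Ts}, \cite{Sh2}. The closest predecessor of Theorem~\ref{structure} is Shemyakova's case-by-case study \cite{Sh1} of families of factorizations in orders at most $4$.

In Section~\ref{prelim} we fix notation. In Section~\ref{series} we use the fractional-derivatives series of \cite{G} to show that the part of a factor attached to one characteristic field depends only on first integrals of that field. In Section~\ref{descent} first integrals are replaced by constants when there is no torsion. Section~\ref{webs} controls linear relations between first integrals of different fields. In Section~\ref{families} these results are combined into the structure theorem.

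In Section~\ref{rational} we bound effectively the degrees of the rational functions in any definable set which depends rationally on constants. The factoring algorithm is given in Section~\ref{factoring}.

\section{Characteristic fields and primitive operators}\label{prelim}

Let $U$ be an uncountable saturated differentially closed field of characteristic $0$ with commuting derivations $d_x,d_y$, and let $\C$ be its field of constants. Subfields of smaller cardinality than $U$ are called {\it small}. Fix a small differentially closed subfield $F$ and an operator $T\in F[d_x,d_y]$ of positive order. Put
$$\FF=F\C,\qquad \Gamma=\Aut(U/\FF),\qquad D=U[d_x,d_y].$$
Ideals are left ideals, and $\langle L\rangle=DL$. An operator is {\it monic} if its leading coefficient in the degree-lexicographic order is $1$. An ideal is {\it defined over} a differential field if its reduced Gr\"obner basis has coefficients in that field.

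We use the following standard facts (see \cite{Kolchin}, \cite{McG}, \cite{Pillay} and, for (B), the appendix of \cite{CH}).

\smallskip
(A) The theory of $U$ is $\omega$-stable and has effective elimination of quantifiers \cite{Sei}. In particular, $F$ is an elementary subfield of $U$.

(B) Let $X\subset U$ be definable over a small field $k$. Every definable subset of $X^m$ is definable with parameters from $k\cup X$. The fixed field of $\Aut(U/k\cup X)$ is the differential field generated by $k\cup X$. Hence an ideal stable under this group is defined over that field.

(C) Every ideal $J\subset D$ is the annihilator of its space of solutions $\Sol(J)\subset U$. Every $D$-homomorphism into $U$ from a submodule of a finitely generated module extends to the whole module.
\smallskip

Let $E_1,\dots,E_s$ be vector fields over $F$ whose symbols are the pairwise non-proportional linear factors of the symbol $\symb(T)$. Each $E_i$ has a non-constant first integral in $F$. Taking it as a coordinate and rescaling $E_i$, we get a vector field $\partial_i$ over $F$ which is not proportional to $E_i$ and commutes with it. Put
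$$B_i=\{f\in U:\ E_if=0\}.$$
This field is stable under $\partial_i$. So the compositum $FB_i$ is a differential field, and it contains $\FF$.

The characteristic variety of a finitely generated module $X$ of differential type at most $1$ consists of finitely many lines and the origin. A vector field $E$ is {\it characteristic} for $X$ if $\symb(E)$ vanishes on one of these lines. For $X=D/J$ this means that $\symb(E)$ divides the symbols of all elements of $J$. A field is characteristic for $X$ if and only if it is characteristic for a given submodule or for the quotient by it, and $X$ has no characteristic fields if and only if it is holonomic, i.~e.\ finite-dimensional \cite{Bjork}.

We call $X$ {\it pure} if it has no non-zero holonomic submodule. The module $D/\langle L\rangle$ is pure, because its graded module $U[\xi,\eta]/(\symb(L))$ has no non-zero finite-dimensional submodule.

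\begin{definition}
For an ideal $J\supset\langle T\rangle$ let $J_i/J$ be the largest submodule of $D/J$ for which $E_i$ is not characteristic. Let
$$J^{(i)}=\{A\in D:\ PA\in J \mbox{ for some } 0\ne P\in U[E_i]\}.$$
\end{definition}

The set $J^{(i)}$ is an ideal, because $U[E_i]\setminus\{0\}$ is an Ore set in $D=U[E_i][\partial_i]$. Only $E_i$ can be characteristic for $J^{(i)}/J$. If $D/J$ is pure, then
\begin{equation}\label{cap}
J=J_1\cap\dots\cap J_s .
\end{equation}

Write a non-zero operator as $R=\sum_k r_k\partial_i^k$ with $r_k\in U[E_i]$. We call $R$ {\it $i$-primitive} if it has no left factor of positive order in $U[E_i]$. Equivalently, $\sum_k r_kU[E_i]=U[E_i]$. Since ordinary operators split over $U$, it is also equivalent that $R$ has no left factor $E_i+b$. Removing the greatest common left divisor of the coefficients, we write any monic $L$ as
\begin{equation}\label{content}
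L=P_iR_i,\qquad P_i\in U[E_i],\quad R_i \mbox{ monic and $i$-primitive.}
\end{equation}

\begin{lemma}\label{gauss}
If $A\in\langle L\rangle^{(i)}$ and $\deg_{\partial_i}A\le\deg_{\partial_i}L$, then $A\in U[E_i]R_i$.
\end{lemma}

\proof We have $PA=SR_i$ with $0\ne P\in U[E_i]$. Comparing degrees in $\partial_i$ gives $S\in U[E_i]$. So $A=hR_i$ with $h$ in the skew field of fractions of $U[E_i]$, and $hr_k\in U[E_i]$ for every coefficient $r_k$ of $R_i$. Choose $t_k\in U[E_i]$ with $\sum r_kt_k=1$. Then $h=\sum hr_kt_k\in U[E_i]$. \bull

\section{Fractional-derivatives series solutions of an overideal}\label{series}

In this section $i$ is fixed, and $E=E_i$, $\partial=\partial_i$, $B=B_i$. A {\it phase along $E$} is an expression
$$\varphi=\lambda f_1+\lambda^{s_2}f_2+\dots+\lambda^{s_k}f_k,$$
where $\lambda$ is a formal constant, $1>s_2>\dots>s_k>0$ are rational numbers with common denominator $q$, all $f_j$ belong to $F$, and $f_1$ is a non-constant first integral of $E$. The space
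$$V_\varphi=U((\lambda^{-1/q}))\,e^\varphi$$
is a $D$-module. Its elements are the fractional-derivatives series of \cite{G}, where $\lambda^re^\varphi$ is denoted by $G^{(r)}$. We rely on the following existence theorem.

\begin{theorem}[{\cite[Theorem 2.5]{G}}]\label{NP}
If $0\ne p\in F[d_x,d_y]$ and $\symb(E)$ divides $\symb(p)$, then $p$ annihilates a non-zero element of $V_\varphi$ for some phase $\varphi$ along $E$.
\end{theorem}

For $0\ne p\in D$ write $p_\varphi=e^{-\varphi}pe^\varphi=\sum_{j\ge0}\lambda^{\kappa-j/q}\eta_j$, where $\eta_j\in D$ and $\eta_0\ne0$. Part ii) of the next lemma is essentially in \cite[Sections 4, 5]{G}.

\begin{lemma}\label{V}
i) $\eta_0\in U[E]$. If $\symb(E)$ does not divide $\symb(p)$, then $p$ is bijective on $V_\varphi$.

ii) Let ${\cal R}$ be the localization of $D$ at $U[\partial]\setminus\{0\}$. Then $V_\varphi$ is an injective ${\cal R}$-module.

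iii) If $H\in V_\varphi$ and $TH=0$, then the coefficients of $H$ lie in the $F$-linear span of $B$.

iv) Either $U[E]$ acts on $V_\varphi$ coefficientwise, or all its non-zero elements act injectively.
\end{lemma}

\proof i) We have $\frac{d}{d\lambda}p_\varphi=[p_\varphi,\frac{d\varphi}{d\lambda}]$. The coefficient of $\lambda^\kappa$ is $0$ on the left and $[\eta_0,f_1]$ on the right. Since $Ef_1=0$ and $\partial f_1\ne0$, an operator commuting with $f_1$ has degree $0$ in $\partial$. If $\symb(E)$ does not divide $\symb(p)$, then $\eta_0$ is the non-zero scalar $\symb(p)(d_xf_1,d_yf_1)$, so $p$ is bijective.

ii) By i), $V_\varphi$ is an ${\cal R}$-module. Every $\eta_0$ is surjective on $U$, so an equation $pH=H'$ can be solved term by term. Thus $V_\varphi$ is a divisible module over the principal ideal domain ${\cal R}$, hence injective.

iii) Take $p=T$. The span is an $F[d_x,d_y]$-module. As $F$ is differentially closed, $\eta_0\in F[E]$ maps the span onto itself, and the kernel of $\eta_0$ in $U$ lies in the span. The coefficients of $H$ satisfy $\eta_0h_j=-\sum_{l\ge1}\eta_lh_{j-l}$, and the claim follows by induction on $j$.

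iv) If $E\varphi=0$, the action is coefficientwise. Otherwise $E\varphi$ has positive degree in $\lambda$, and $\eta_0$ is a scalar for every non-zero $p\in U[E]$. \bull

An {\it $i$-solution} of an ideal $J$ is a series annihilated by $J$ which belongs to $V_\varphi$ for some phase $\varphi$ along $E_i$.

\begin{proposition}\label{part}
For $J\supset\langle T\rangle$ the ideal $J_i$ is the common annihilator of all $i$-solutions of $J$. In particular, $J_i$ is defined over $FB_i$.
\end{proposition}

\proof Let $I$ be the common annihilator. For $A\in J_i$ there is $p$ with $pA\in J$ whose symbol is not divisible by $\symb(E)$. So $J_i\subset I$ by Lemma~\ref{V}~i). It remains to show that $E$ is not characteristic for $X=I/J$. Suppose that it is.

Factor $T$ into irreducibles in the ring constructed from $F$ as ${\cal R}$ was from $U$. Up to a unit on the left, each factor is an operator $p\in F[d_x,d_y]$. It remains irreducible in ${\cal R}$. Indeed, a factorization in ${\cal R}$ amounts to an identity $bp=p'p''$ with $0\ne b\in U[\partial]$ and $p',p''\in D$ of positive degrees in $E$, and by (A) such an identity would also exist over $F$. So the composition factors of ${\cal R}/{\cal R}T$, and hence those of its subquotient ${\cal R}\otimes X$, have the form ${\cal R}/{\cal R}p$ with $p\in F[d_x,d_y]$.

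Only $\partial$ can be characteristic for a module killed by the localization. Therefore whether $E$ is characteristic for a module depends only on the composition factors of its localization. Thus $\symb(E)$ divides $\symb(p)$ for some composition factor ${\cal R}/{\cal R}p$ of ${\cal R}\otimes X$. Theorem~\ref{NP} gives a non-zero homomorphism ${\cal R}/{\cal R}p\to V_\varphi$. By injectivity we obtain a homomorphism ${\cal R}\otimes D/J\to V_\varphi$ which does not vanish on $X$. The image of $1$ is an $i$-solution not annihilated by $I$, a contradiction.

By Lemma~\ref{V}~iii) the group $\Aut(U/FB_i)$ fixes every $i$-solution. So it preserves $J_i$, and (B) applies. \bull

\section{From first integrals to constants}\label{descent}

We first give a criterion for an ideal to be defined over $\FF$.

\begin{lemma}\label{criterion}
Let $\Omega\supset F$ be a small differential field, $J$ an ideal of $\Omega[d_x,d_y]$ and $X=\Omega[d_x,d_y]/J$. Suppose that the points of $X$ are separated by $\Omega$-linear forms $\ell:X\to\Omega$, each of which maps the image of $F[d_x,d_y]$ into a finite-dimensional $F$-subspace of $\Omega$. Then $J$ is defined over $\FF$.
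\end{lemma}

\proof Let $\hat\Omega$ and $\hat F$ be the fields of fractions of $\Omega[[t_1,t_2]]$ and $F[[t_1,t_2]]$, with the derivations $\partial/\partial t_1,\partial/\partial t_2$. Constant series are constants of $\hat\Omega$. In multi-index notation, the Taylor map $\theta(f)=\sum_\alpha (d^\alpha f)\,t^\alpha/\alpha!$ is a differential embedding of $\Omega$ into $\hat\Omega$. Put
$$u_\ell=\sum_\alpha\ell(d^\alpha)\,t^\alpha/\alpha! .$$
By the hypothesis, $u_\ell$ is a finite linear combination of elements of $\hat F$ with constant coefficients. The Leibniz rule gives $\theta(A)u_\ell=\sum_\alpha\ell(d^\alpha A)\,t^\alpha/\alpha!$ for every operator $A$. So $\theta(J)$ annihilates $u_\ell$.

Let $d^\gamma-\sum_\beta w_\beta d^\beta$ be an element of the reduced Gr\"obner basis of $J$. The monomials $d^\beta$ are linearly independent in $X$, so there are forms $\ell_k$ for which the square matrix $(\ell_k(d^\beta))$ is non-singular. This matrix is the constant term of $(d^\beta u_{\ell_k})$. By Cramer's rule, $\theta(w_\beta)=\rho(g,c)$, where $\rho$ is a rational function, $g$ is a tuple from $\hat F$ and $c$ is a tuple of constants.

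The fields $\theta(\Omega)$ and $\hat F$ are linearly disjoint over $\theta(F)$. Indeed, let $b_j\in\Omega$ be linearly independent over $F$, and let $\sum g_j\theta(b_j)=0$ with $g_j\in F[[t_1,t_2]]$. Looking at the terms of lowest degree, we see that all $g_j$ vanish.

Embed the differential field generated by $\theta(\Omega),g,c$ into $U$ so that $\theta(f)$ goes to $f$. Then $g$ is independent from $\Omega$ over $F$. As $F$ is a model of a stable theory, every formula over $\Omega$ satisfied by $g$ is satisfied by a tuple from $F$. Apply this to the formula ``$w_\beta=\rho(g,c)$ for some tuple of constants $c$''. We get $w_\beta\in F\C$. \bull

\begin{proposition}\label{torsionfree}
If $J\supset\langle T\rangle$ is defined over $FB_i$, then $J^{(i)}$ is defined over $\FF$.
\end{proposition}

\proof Write $E=E_i$, $\partial=\partial_i$. By (B) the ideal $J^{(i)}$ is also defined over $FB_i$, so we may assume $J=J^{(i)}$. Choose a small $\partial$-stable subfield $B'\subset B_i$ such that $J$ is defined over $\Omega=FB'$, and let $X$ be the corresponding quotient of $\Omega[d_x,d_y]$.

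Denote by $\Delta\subset\Delta'$ the skew fields of fractions of $F[E]\subset\Omega[E]$. Since $X$ is torsion-free over $\Omega[E]$, it embeds into the left vector space $\Delta'\otimes X$. Let $e=\deg_\partial T$. Division by $T$ shows that this space is spanned by $1,\partial,\dots,\partial^{e-1}$, and that the image of $F[d_x,d_y]$ lies in the $\Delta$-span of these elements.

Identify $\Delta'\otimes X$ with $(\Delta')^r$. We may change the identification by multiplying all coordinates on the right by one non-zero element. Doing so, we first arrange that the coordinates of $1,\dots,\partial^{e-1}$ lie in $\Omega[E]$. Next we write them with coefficients on the right and clear the denominators of these coefficients. Now they lie in $\sum_{b\in W}F[E]\,b$ for a finite set $W\subset B'$. The elements of $W$ commute with $E$. So all coordinates of the image of $F[d_x,d_y]$ lie in $\sum_{b\in W}b\,\Delta$.

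Expand the coordinates as pseudo-differential series $\sum_k\omega_kE^k\in\Omega((E^{-1}))$. The coefficients $\omega_k$ are $\Omega$-linear forms separating the points of $X$. Since $\Delta\subset F((E^{-1}))$, they map the image of $F[d_x,d_y]$ into the $F$-span of $W$. Lemma~\ref{criterion} applies. \bull

\section{Linear relations between first integrals}\label{webs}

Let $N_i$ be the $\FF$-linear span of $B_i$. It is a module over $\FF[d_x,d_y]$ and a vector space over $B_i$. The relations considered below resemble the abelian relations of web geometry \cite{PP}. From there comes the idea that a singularity of one summand has to be shared by another.

\begin{lemma}\label{web}
If $u_i\in N_i$ and $u_1+\dots+u_s=0$, then all $u_i$ belong to $\FF$.
\end{lemma}

\proof Let $C=F\cap\C$. Choose a finitely generated extension $C'\subset\C$ of $C$ such that each $u_i$ lies in the span of $B_i$ over $F'=FC'$. Put $H_i=F'[d_x,d_y]u_i$. Only $E_i$ can be characteristic for $H_i$, while
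\begin{equation}\label{incl}
H_i\subset\sum_{j\ne i}H_j .
\end{equation}
So $H_i$ is finite-dimensional over $F'$. As an $F'[E_i]$-module it lies in a sum of copies of the simple module $F'$, and therefore it has a basis annihilated by $E_i$. Since $[E_i,\partial_i]=0$, the entries of the matrix of $\partial_i$ in this basis are annihilated by $E_i$ too.

Let $Y$ be a normal projective variety over $C$ with function field $C'$. Then $F'$ is the function field of $Y_F$. The derivations act on $Y_F$ through $F$ and preserve all its local rings. Take a prime divisor $\pp$ of $Y_F$ with local ring $\OO$ and uniformizer $t$. Call a module {\it regular} at $\pp$ if it has an $\OO$-lattice stable under $d_x,d_y$. Regularity passes to finite sums and subquotients. We claim that every $H_i$ is regular at $\pp$. Say that a vector field $E$ over $F$ is tangent to $\pp$ if $Et\in t\OO$.

Suppose first that some vector field is not tangent to $\pp$. Then at most one of the $E_j$ is tangent. If $E_j$ is not tangent, it annihilates no function with a pole at $\pp$, so the above basis of $H_j$ spans a stable lattice. The remaining module, if there is one, is regular by (\ref{incl}).

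Suppose now that all vector fields are tangent to $\pp$. Then $t^m\Lambda$ is stable under a vector field whenever the lattice $\Lambda$ is. An extension of regular modules is therefore regular: add $t^{-m}$ times a stable lattice of the submodule to a lift of a stable lattice of the quotient, with $m$ large. By (\ref{incl}), $H_i$ has a filtration in which each factor is also a subquotient of some $H_j$, $j\ne i$. Such a factor has an $E_i$-stable lattice $\Lambda$ and an $E_j$-stable lattice $\Lambda'$, and we may assume $\Lambda\subset\Lambda'$. Then $\sum_{k\ge0}E_j^k\Lambda$ lies in $\Lambda'$, so it is a lattice. It is stable under both fields, because $[E_i,E_j]\in FE_i+FE_j$. This proves the claim.

A fixed basis of $H_i$ spans a stable lattice at all but finitely many $\pp$. Choose stable lattices at the other divisors. Together these lattices define a coherent reflexive sheaf on $Y_F$. Twist it by a large multiple of an ample divisor of $Y$; the local equations of this divisor are constants. The global sections of the twisted sheaf form a finite-dimensional $F$-subspace of $H_i$ which is stable under $d_x,d_y$ and spans $H_i$ over $F'$. Since $F$ is differentially closed, this subspace has a basis annihilated by $d_x,d_y$, i.~e.\ a basis from $\C$. Thus $H_i\subset\FF$. \bull

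\section{Families of factorizations}\label{families}

Let $J\supset\langle T\rangle$. By Propositions~\ref{part} and~\ref{torsionfree}, each ideal $(J_i)^{(i)}$ is defined over $\FF$. Hence so is
$$J^\flat=\bigcap_i\,(J_i)^{(i)}\supset J .$$

\begin{lemma}\label{values}
If $A\in J^\flat$ has coefficients in $\FF$ and $v\in\Sol(J_i)$, then $Av\in N_i$.
\end{lemma}

\proof Let $W$ be the $B_i$-span of the coefficients of all series $AH$, where $H$ runs over the $i$-solutions of $J$. Then $W\subset N_i$ by Lemma~\ref{V}~iii). Choose $0\ne P\in U[E_i]$ with $PA\in J_i$. It annihilates all $AH$, so by Lemma~\ref{V}~iv) it annihilates $W$. Thus $W$ is finite-dimensional over $B_i$, and it is the kernel in $U$ of some $P'\in U[E_i]$. By the same lemma $U[E_i]$ acts coefficientwise on every non-zero $AH$, so $P'AH=0$ for all $H$. Proposition~\ref{part} gives $P'A\in J_i$. Therefore $P'Av=0$ and $Av\in W$. \bull

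\begin{proposition}\label{move}
If $D/J$ is pure, then $\sigma J\subset J^{(1)}+\dots+J^{(s)}$ for every $\sigma\in\Gamma$.
\end{proposition}

\proof By (C) it suffices to show that a common solution $u$ of all $J^{(i)}$ is a solution of $\sigma J$.

Fix $i$. If $A\in J^\flat$ lies in all $J_j$ with $j\ne i$, then $A\in J^{(i)}$ by (\ref{cap}), and so $Au=0$. Hence the homomorphism $A\mapsto Au$ factors through the image of $J^\flat$ in $\bigoplus_{j\ne i}D/J_j$. Extending it by (C), we find $u_{ij}\in\Sol(J_j)$ with $u_{ii}=0$ such that
$$Au=\sum_jAu_{ij}\qquad\mbox{for all }A\in J^\flat .$$

Let $A\in J^\flat$ have coefficients in $\FF$. For each $i$ we have $\sum_j(Au_{1j}-Au_{ij})=0$, and the $j$-th term lies in $N_j$ by Lemma~\ref{values}. By Lemma~\ref{web} the $i$-th term, which is $Au_{1i}$, lies in $\FF$. Summing over $i$ gives $Au\in\FF$, whence $A(\sigma u-u)=0$. Such operators $A$ generate $J^\flat$, and $J^\flat=\sigma J^\flat\supset\sigma J$. So both $\sigma u-u$ and $\sigma u$ are solutions of $\sigma J$, and then $u$ is one as well. \bull

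Now let $L\in D$ be a monic right factor of $T$ and $J=\langle L\rangle$. Recall the decompositions (\ref{content}). Call an index $i$ {\it moving} for $L$ if $J_i$ is not defined over $\FF$. By (\ref{cap}), $L$ has coefficients in $\FF$ if and only if it has no moving index.

\begin{lemma}\label{primitive}
i) If $L$ is $i$-primitive, then $i$ is not moving for $L$.

ii) The moving indices of $R_j$ are the moving indices of $L$ other than $j$.
\end{lemma}

\proof i) Let $\sigma\in\Gamma$, $\partial=\partial_i$ and $e=\deg_\partial L$. By Proposition~\ref{move}, $\sigma L=\sum_jA_j$ with $A_j\in J^{(j)}$. For $j\ne i$ we may choose $A_j$ of least degree in $\partial$ within its class modulo $J$, absorbing the changes into $A_i$.

We claim that $\deg_\partial A_j<e$ for $j\ne i$. We have $PA_j=SL$ with $0\ne P\in U[E_j]$. Since $E_j$ is not proportional to $E_i$, the leading coefficient of $P$ as a polynomial in $\partial$ over $U[E_i]$ is a scalar. So the leading coefficient of $A_j$ is a left multiple of that of $L$. If $\deg_\partial A_j\ge e$, the degree could be lowered by subtracting a multiple of $L$. This proves the claim.

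It follows that $\deg_\partial A_i\le e$, and Lemma~\ref{gauss} gives $A_i\in J$. Since $J^{(j)}\subset J_i$ for $j\ne i$, we obtain $\sigma J\subset J_i$. The field $E_i$ is not characteristic for the image of $\sigma J_i/\sigma J$ in $D/J_i$, so this image is zero. Thus $\sigma J_i\subset J_i$ for all $\sigma\in\Gamma$, and $J_i$ is defined over $\FF$.

ii) Only $E_j$ can be characteristic for $\langle R_j\rangle/J\simeq D/\langle P_j\rangle$. So $\langle R_j\rangle_i=J_i$ for $i\ne j$. The index $j$ is not moving for $R_j$ by i). \bull

\begin{lemma}\label{single}
If $i$ is moving for $L$, then $L$ is $j$-primitive for every $j\ne i$.
\end{lemma}

\proof We use induction on the order of $L$. Suppose that $P_j$ has positive order for some $j\ne i$. The index $i$ is moving for $R_j$. By the inductive hypothesis and Lemma~\ref{primitive}~i) it is the only one. By Lemma~\ref{primitive}~ii), the moving indices of $L$ are then among $i,j$, and only $j$ can be moving for $R_i$. So (\ref{cap}) and Proposition~\ref{part} show that $R_i$ has coefficients in $FB_j$.

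We show that the same holds for $L$. There is $0\ne g\in U$ with $gP_j\in E_jU[E_j]$, namely a solution of the adjoint ordinary equation. Thus
\begin{equation}\label{rho}
E_j\,\rho=gL=gP_iR_i
\end{equation}
for some $\rho\in D$. Let $\tau\in\Aut(U/FB_j)$. If $H$ is a $j$-solution of $\langle R_i\rangle$, then $\tau H=H$. Moreover $E_j\rho H=0$, so the coefficients of $\rho H$ lie in $B_j$ by Lemma~\ref{V}~iv). Hence $(\tau\rho-\rho)H=0$, and $\tau\rho-\rho\in\langle R_i\rangle_j$ by Proposition~\ref{part}.

So $E_j$ is not characteristic for the submodule of $D/\langle R_i\rangle$ generated by $\tau\rho-\rho$. By (\ref{rho}) this generator is annihilated by $E_j$, so no other field is characteristic either. By purity the submodule is zero, that is, $\tau\rho-\rho=AR_i$ for some $A\in D$. Now (\ref{rho}) yields
$$E_jA=\tau(gP_i)-gP_i\in U[E_i].$$
Since $\symb(E_j)$ divides no power of $\symb(E_i)$, both sides vanish. Therefore $\tau$ fixes $gL$, and $J$ is defined over $FB_j$.

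By Proposition~\ref{torsionfree}, $J^{(j)}$ is defined over $\FF$. For $\sigma\in\Gamma$, Lemma~\ref{gauss} then gives $\sigma R_j\in U[E_j]R_j$, so $\sigma R_j=R_j$. This contradicts the fact that $i$ is moving for $R_j$. \bull

We can now describe all factorizations of $T$.

\begin{theorem}\label{structure}
Let $T\in F[d_x,d_y]$ and $T=QL$, where $Q,L\in D$ and $L$ is monic. Then one of the following holds.

i) The coefficients of $Q$ and $L$ belong to $F\C$.

ii) There is exactly one $i$ for which $L$ is not $i$-primitive, and
$$Q=Q_0P',\qquad L=PR,\qquad P,P'\in U[E_i],$$
where the operators $Q_0$, $P'P$ and $R$ have coefficients in $F\C$.
\end{theorem}

\proof Each of $Q,L$ determines the other. So if i) fails, neither is defined over $\FF$, and $L$ has a moving index $i$. By Lemmas~\ref{primitive} and~\ref{single}, $i$ is the only index for which $L$ is not primitive, and $R=R_i$ has no moving index. Thus $L=PR$ with $P\in U[E_i]$ and $R$ defined over $\FF$.

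The same argument for the adjoint factorization $T^*=L^*Q^*$ gives $Q=Q_0P'$ with $Q_0$ defined over $\FF$ and $P'\in U[E_j]$ for some $j$. Every $\sigma\in\Gamma$ fixes $T$, $Q_0$ and $R$, and hence fixes $P'P$. So
$$(\sigma P'-P')\,\sigma P=-P'(\sigma P-P).$$
The symbols of $L$ and $R$ are monic divisors of $\symb(T)$, so they are defined over $F$. Hence $\sigma P-P$ has smaller order than $P$. If $j\ne i$, the displayed identity shows that $\symb(P)$ divides $\symb(\sigma P-P)$. Then $\sigma P=P$ for all $\sigma$, and $L$ is defined over $\FF$, a contradiction. So $j=i$. \bull

\section{Rational points of sets depending on constants}\label{rational}

From now on $K=\Qb(x,y)$, and $F$ is a differential closure of $K$. The field of constants of $F$ is $\Qb$. The degree of a rational function is the larger of the degrees of its numerator and denominator.

Let $Z\subset U$ be definable over $K$, and suppose that $Z\subset F\C$. We bound the degrees of the elements of $Z\cap K$ by covering $Z$ with sets of two kinds.

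A set {\it of the first kind} is given by non-zero operators $A_1\in K[d_x]$, $A_2\in K[d_y]$. It consists of all quotients $v/w$ of common solutions of $A_1,A_2$ with $w\ne0$.

A set {\it of the second kind} is given by a finite extension $K'$ of $K$, an abelian variety $A$ over $\Qb$, a differential $1$-form $\omega$ over $K'$ with values in ${\rm Lie}(A)$, and a partial map $\rho$ definable over $K'$. Let $Y\subset A(U)$ be the set of points with logarithmic derivative $\omega$. We require that $Y$ have no $K'$-point. The set is
$$\{z\in U:\ \rho(z,c)\in Y\mbox{ for some tuple of constants }c\}.$$

\begin{lemma}\label{first}
For a set of the first kind one can compute a bound on the degrees of its elements from $K$.
\end{lemma}

\proof Let $0\ne z=v/w\in K$. Both $A_1$ and $A_1z$ annihilate $w$, so their monic right greatest common divisor $A'$ has some order $m\ge1$. The operators $A'$ and $A''=zA'z^{-1}$ are monic right factors of $A_1$. Their coefficients $a',a''$ at $d_x^{m-1}$ satisfy $a'-a''=m\,d_xz/z$.

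Let $k$ be the algebraic closure of $\Qb(y)$. Beke's algorithm \cite[\S\S4.1, 4.2.1]{PS} computes a finite set $\Sigma\subset k(x)$ and a number $N$ such that the subleading coefficient of every monic right factor of $A_1$ equals $r-d_xp/p$, with $r\in\Sigma$, $p\in k[x]$ and $\deg p\le N$. Compare residues in the formula for $a'-a''$. The corresponding difference $r'-r''$ has integer residues, and the degree of $z$ in $x$ is at most $2N$ plus the sum of their absolute values. The operator $A_2$ bounds the degree in $y$ in the same way. \bull

\begin{lemma}\label{second}
The sets of the second kind contain no element of $K$, and they can be enumerated by an algorithm.
\end{lemma}

\proof If $z\in K$ and $\rho(z,c)\in Y$, then by (A) one can choose $c$ in $F\cap\C=\Qb$. Then $\rho(z,c)$ is a $K'$-point of $Y$, which is excluded.

The data $(K',A,\omega,\rho)$ can be listed, with $A$ given by projective equations and a group law. It remains to recognize in finite time that $Y$ has no $K'$-point, when this is true. Let $X$ be a smooth projective surface with function field $K'$. A $K'$-point of $Y$ is a rational map $X\to A$, necessarily a morphism, which pulls the Maurer--Cartan form back to $\omega$. By specialization, such a map exists over $\Qb$ if it exists over $\CC$. Over $\CC$ it exists if and only if $\omega$ is regular on $X$ and its periods belong to the period lattice of $A$.

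Regularity is decidable. The periods of regular $1$-forms on $X$ and on $A$ can be computed to any accuracy, by triangulating and integrating numerically. So a period outside the lattice is eventually detected. \bull

The first step of the next proof is the usual passage from dependence on constants to a Galois extension, cf.\ \cite{Poizat}.

\begin{lemma}\label{cover}
Every $z\in Z$ belongs to a set of the first or of the second kind.
\end{lemma}

\proof By saturation, there is a map definable over $F$ from a subset of some $\C^l$ onto $Z$. By (B) its graph is definable with parameters from $K\cup\C\cup Z$, and by (A) the parameters can be taken in $F$. So $Z\subset K_1\C$ for a differential field $K_1=\overline K\langle z_1,\dots,z_m\rangle$ with $z_j\in Z\cap F$. Every $\tau\in\Aut(U/\overline K)$ preserves $Z$, whence $\tau(K_1)\C=K_1\C$. The constants of $K_1$ are $\Qb$. Thus $K_1$ is a strongly normal extension of $\overline K$.

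We use Kolchin's theory of such extensions \cite[Ch.~VI]{Kolchin}. The Galois group $G$ is a connected algebraic group over $\Qb$. Choose a small algebraically closed $C'\subset\C$ with $z\in K_1C'$. Then $K_1C'$ is strongly normal over $\overline KC'$ with group $G(C')$. Let $H$ be the stabilizer of $z$, and let $G_0$ be the largest connected linear subgroup of $G$. The quotient $G/G_0$ is an abelian variety. Closed subgroups of an abelian variety over $\Qb$ are defined over $\Qb$, so $G'=HG_0$ is a normal subgroup defined over $\Qb$.

Suppose that $G'=G$. By Rosenlicht's theorem (\cite{Ros}, \cite[\S5.1]{Brion}), a subgroup mapping onto $G/G_0$ contains the smallest normal subgroup $G_1$ with linear quotient $G/G_1$. So $z\in K_2C'$, where the fixed field $K_2$ of $G_1$ is a Picard--Vessiot extension of $\overline K$. Hence $z=v/w$, where $v$ and $w$ satisfy linear ordinary equations in $d_x$ and in $d_y$ over a finite extension of $K$, and therefore also over $K$. Taking common left multiples of these equations, we get a set of the first kind containing $z$.

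Suppose that $G'\ne G$. The fixed field of $G'$ is strongly normal over the algebraically closed field $\overline K$, and its group is the non-zero abelian variety $A=G/G'$. So it is generated by a point $a\in A(F)\setminus A(\overline K)$ whose logarithmic derivative $\omega$ is defined over $\overline K$. Here $Y=a+A(\C)$. This set has no $\overline K$-point, because such a point would differ from $a$ by an element of $A(F\cap\C)=A(\Qb)$. The point $a$ is fixed by $H$, so by the Galois correspondence it is rational over $\overline KC'\langle z\rangle$. Thus $a=\rho(z,c)$ with constant $c$, where $\rho$ and $\omega$ are defined over a finite extension $K'$ of $K$. We get a set of the second kind containing $z$. \bull

All these sets are definable over the countable field $\overline K$. By saturation, finitely many of them cover $Z$. Whether a given finite family covers $Z$ is decidable by (A). So we enumerate finite families until a cover is found, and then apply Lemmas~\ref{first} and~\ref{second}. This proves the following theorem.

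\begin{theorem}\label{bound}
There is an algorithm which, given a first-order formula over $K$ defining a set $Z\subset F\C$, computes a bound on the degrees of all elements of $Z\cap K$.
\end{theorem}

\section{The factoring algorithm}\label{factoring}

An operator of positive order is {\it irreducible} if it is not a product of two operators of positive orders from $K[d_x,d_y]$.

\begin{theorem}\label{main}
Let $K=\Qb(x,y)$. There is an algorithm which, for any $T\in K[d_x,d_y]$ of positive order,

i) computes a bound on the degrees of the coefficients of all monic irreducible non-ordinary right factors of $T$;

ii) if $T$ is not ordinary, decides whether $T$ is irreducible, and finds a factorization if it is reducible;

iii) writes $T$ as a product of operators each of which is irreducible or ordinary.
\end{theorem}

\proof i) Let ${\cal Z}$ be the set of monic right factors $L\in D$ of $T$ for which the number of directions of first-order left factors of $L$ is different from $1$. This set is defined by an explicit first-order formula over $K$, and so is the set $Z$ of all coefficients of its elements. By Theorem~\ref{structure}, $Z\subset F\C$. So Theorem~\ref{bound} bounds the degrees in $Z\cap K$.

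It remains to check that a monic irreducible right factor $L\in K[d_x,d_y]$ outside ${\cal Z}$ is ordinary. The first-order left factors of such an $L$ have exactly one direction. It is fixed by $\Aut(U/K)$, so it is given by a vector field $E$ over $K$. Write $L=\sum_kl_k\partial^k$, where $l_k\in K[E]$ and $\partial\in\{d_x,d_y\}$ is not proportional to $E$. The $l_k$ have a common left divisor of positive order in $U[E]$. By Euclid's algorithm they have one in $K[E]$. As $L$ is irreducible, $L\in K[E]$.

ii) For each of the finitely many directions $E$ over $K$ with $\symb(E)$ dividing $\symb(T)$, write $T=\sum_k\partial^kt_k$ with $t_k\in K[E]$, and compute the right greatest common divisor of the $t_k$. If it has positive order, it is a proper right factor of $T$, since $T$ is not ordinary.

If this happens for no $E$, then $T$ has no ordinary right factor of positive order. So all its monic irreducible right factors satisfy the bound from i). For each leading monomial of positive order less than that of $T$, take a monic $L$ whose other coefficients are rational functions of this bounded degree with undetermined constant coefficients. The vanishing of the remainder of $T$ on division by $L$ is a system of polynomial equations and inequations in these constants. We solve it over $\Qb$.

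iii) Apply ii) recursively to the factors. \bull

\begin{corollary}\label{complete}
Suppose that every vector field $E$ over $K$ such that $\symb(E)^2$ divides $\symb(T)$ has a non-constant first integral in $K$. Then $T$ can be factored into irreducible operators by an algorithm. This holds, in particular, for all $T$ whose symbol has constant coefficients.
\end{corollary}

\proof By Theorem~\ref{main} it suffices to test irreducibility of an operator $P\in K[E]$ for such a field $E$. Indeed, a factorization which is known to exist can be found by enumeration, and all factors of $P$ lie in $K[E]$.

Find a first integral $f$ by enumeration and put $k=\Qb(f)$. Exchanging $x,y$ if necessary, normalize $E$ by $Ex=1$. Then $K$ is a finite extension of the ordinary differential field $k(x)$. The module $M=K[E]/K[E]P$ is simple if and only if it is semisimple and its ring of endomorphisms is a skew field.

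Semisimplicity of $M$ over $K[E]$ is equivalent to semisimplicity over $k(x)[E]$. In one direction, the socle over $k(x)[E]$ is stable under $K$, because $K$ is a semisimple differential module and tensor products preserve semisimplicity. In the other, a projector becomes $K$-linear after averaging with the separability idempotent of $K/k(x)$. So semisimplicity can be tested, and the endomorphisms computed, by the classical algorithms over $k(x)$ (\cite{Singer}, \cite[Ch.~4]{PS}). The endomorphisms form a finite-dimensional $k$-algebra. By Tsen's theorem it is a skew field only if it is a field, and this can be tested. \bull

The hypothesis of the corollary can itself be checked by the recent algorithm of \cite{Poincare}, which is not used above.

\begin{remark}
The proof of Theorem~\ref{main}~i) applies without change to operators and irreducible factors over $k(x,y)$ for any subfield $k\subset\Qb$. So reducibility of a non-ordinary operator over $\QQ(x,y)$ is reduced to the existence of a rational point on an explicit algebraic variety.
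\end{remark}

\begin{remark}
Two questions remain. Can one factor in $K[E]$ when $E$ has no rational first integral? In order $2$ this asks for the rational solutions of a Riccati equation along an arbitrary foliation of the plane. Further, the algorithm of Theorem~\ref{bound} involves an unbounded search, and we have no estimate of its complexity. Is there an explicit bound in Theorem~\ref{main}~i) in terms of the order, the degrees and the height of $T$?
\end{remark}

\begin{thebibliography}{99}
\bibitem{BK} R.~Beals, E.~Kartashova, {\em Constructively factoring linear partial differential operators in two variables}, Theoret. and Math. Phys., {\bf 145} (2005), 1511--1524.
\bibitem{Beke} E.~Beke, {\em Die Irreducibilit\"at der homogenen linearen Differentialgleichungen}, Math. Ann., {\bf 45} (1894), 278--294.
\bibitem{Bjork} J.-E.~Bj\"ork, {\em Rings of differential operators}, North-Holland, 1979.
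\bibitem{Brion} M.~Brion, {\em Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math., {\bf 94} (2017), 53--126.
\bibitem{CH} Z.~Chatzidakis, E.~Hrushovski, {\em Model theory of difference fields}, Trans. AMS, {\bf 351} (1999), 2997--3071.
\bibitem{G} D.~Grigoriev, {\em Analogue of Newton-Puiseux series for non-holonomic $D$-modules and factoring}, Moscow Math. J., {\bf 9} (2009), 775--800; arXiv:0811.1367.
\bibitem{GS} D.~Grigoriev, F.~Schwarz, {\em Factoring and solving linear partial differential equations}, Computing, {\bf 73} (2004), 179--197.
\bibitem{Kolchin} E.~Kolchin, {\em Differential algebra and algebraic groups}, Academic Press, 1973.
\bibitem{LST} Z.~Li, F.~Schwarz, S.~Tsarev, {\em Factoring systems of linear PDEs with finite-dimensional solution spaces}, J. Symb. Comput., {\bf 36} (2003), 443--471.
\bibitem{McG} T.~McGrail, {\em The model theory of differential fields with finitely many commuting derivations}, J. Symb. Logic, {\bf 65} (2000), 885--913.
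\bibitem{PP} J.~V.~Pereira, L.~Pirio, {\em An invitation to web geometry}, Springer, 2015.
\bibitem{Pillay} A.~Pillay, {\em Geometric stability theory}, Oxford University Press, 1996.
\bibitem{Poincare} {\em The Poincar\'e problem for rational first integrals}, preprint, arXiv:2612.32200 (2026).
\bibitem{Poizat} B.~Poizat, {\em Une th\'eorie de Galois imaginaire}, J. Symb. Logic, {\bf 48} (1983), 1151--1170.
\bibitem{PS} M.~van der Put, M.~Singer, {\em Galois theory of linear differential equations}, Springer, 2003.
\bibitem{Ros} M.~Rosenlicht, {\em Some basic theorems on algebraic groups}, Amer. J. Math., {\bf 78} (1956), 401--443.
\bibitem{Sei} A.~Seidenberg, {\em An elimination theory for differential algebra}, Univ. Calif. Publ. Math. (N.S.), {\bf 3} (1956), 31--65.
\bibitem{Sh1} E.~Shemyakova, {\em Parametric factorizations of second-, third- and fourth-order linear partial differential operators with a completely factorable symbol on the plane}, arXiv:1010.3126.
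\bibitem{Sh2} E.~Shemyakova, {\em Multiple factorizations of bivariate linear partial differential operators}, arXiv:1010.3497.
\bibitem{Singer} M.~Singer, {\em Testing reducibility of linear differential operators: a group theoretic perspective}, Appl. Algebra Engrg. Comm. Comput., {\bf 7} (1996), 77--104.
\bibitem{Ts} S.~Tsarev, {\em Factorization in categories of systems of linear partial differential equations}, arXiv:0801.1341.
\end{thebibliography}
\end{document}
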